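\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{The Yamabe problem on singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18; 32S05; 14B05; 35J61}

\begin{abstract}
We study conformal deformations to constant scalar curvature of the
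Fubini--Study metric on the regular part of a normal projective variety.
Such a metric is in general not conical, and its scalar curvature is
unbounded below. Our main estimate is a Schwarz lemma without any
completeness assumption: near a $\mathbb{Q}$-Gorenstein singularity which is
not log terminal, every conformal metric of scalar curvature at least $-1$
dominates a fixed multiple of $r^{-2}g$. On surfaces this holds at all normal
singularities except three, and it can fail at those three. As an
application we solve the Yamabe problem on varieties whose singular points
are all of these kinds. There is a complete conformal metric of constant
negative scalar curvature. If the singularities are isolated, it is, up to
scale, the only metric of constant scalar curvature in the conformal class.
We also show that a $\mathbb{Q}$-Gorenstein variety with finite Yamabe
constant is log terminal, with a sharp bound on its discrepancies.
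\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

The Yamabe problem asks for a metric of constant scalar curvature in a given
conformal class. On a closed manifold of dimension $m\geq 3$ it always has a
solution, by the work of Yamabe, Trudinger, Aubin and Schoen, see the survey
\cite{LP}. The negative case is the simplest. If the conformal Laplacian has a
negative eigenvalue, then its ground state and the constants provide barriers,
and the maximum principle shows that the solution is unique up to scale.
\medskip

In the presence of singularities the problem has been studied in two forms.
One may remove a closed set from a smooth compact manifold and ask for a
complete solution on the complement. By Loewner and Nirenberg \cite{LN} and
Aviles and McOwen \cite{AM1}, the complement of a submanifold carries a
complete solution of negative curvature exactly when the submanifold has
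dimension greater than $(m-2)/2$. Finn \cite{Finn} and Labutin \cite{Lab}
treated more general sets. Alternatively, one may start from an incomplete
singular metric and minimize the Yamabe functional. This was done by Akutagawa
and Botvinnik \cite{AB} for conical points, and by Akutagawa, Carron and Mazzeo
\cite{ACM,ACM2} for stratified spaces and for more general spaces with a Sobolev
inequality. These existence theorems require a finite Yamabe constant, which
in \cite{ACM,ACM2} comes from a Lebesgue, Morrey or form bound on the scalar
curvature.
\medskip

In this paper we consider singular algebraic varieties. Let $X\subset\PP^N$ be
an irreducible normal projective variety of complex dimension $n\geq 2$, and
let $M$ be its regular part. Let $g$ be the restriction to $M$ of a smooth
K\"ahler metric on $\PP^N$, for instance the Fubini--Study metric. The Yamabe
constant is
\[
\cY(X)=\inf_{0\neq\phi\in C_c^\infty(M)}
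\frac{\int_M \left(a|\nabla\phi|^2+\scal(g)\,\phi^2\right)}
{\|\phi\|^2_{2n/(n-1)}},\qquad a=\frac{4n-2}{n-1}.
\]
The metric $g$ is in general not conical, even up to bi-Lipschitz equivalence
\cite{BNP}. For example, at distance $r$ from the origin the surface
$z_1z_2=z_3^3$ consists of two almost flat sheets. They are joined by a neck of
width $r^{3/2}$, on which the scalar curvature is of order $-r^{-3}$. We will see
that the Yamabe constant is then $-\infty$, so that the variational theory
cannot apply. We know of no earlier result on the Yamabe problem which covers
such singularities.

\subsection{Statement of the main results}
Our hypotheses depend only on the analytic type of the singularities. We use
the standard notions of log discrepancy and of Kawamata log terminal (klt)
singularities, see \cite{Kol}.

\begin{defn}\label{def-neg}
A singular point $x\in X$ is of \emph{negative type} if at least one of the
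following holds.
\begin{enumerate}
\item[(a)] $K_X$ is $\mathbb{Q}$-Cartier near $x$, and $X$ is not klt at $x$.
\item[(b)] The tangent cone of $X$ at $x$ is reducible as a set.
\item[(c)] $n=2$, and $(X,x)$ is not isomorphic to the cone over a rational
normal curve of degree $2$, $3$ or $4$.
\end{enumerate}
\end{defn}

The Schwarz lemma for conformal metrics \cite{Yau} gives a lower bound for a
\emph{complete} metric in terms of a lower bound for its curvature. We prove
that at points of negative type completeness is not needed. Here $r$ denotes
the Euclidean distance to $x$ in an affine chart.

\begin{thm}\label{schwarz}
Let $x\in X$ be of negative type and let $U$ be a neighborhood of $x$. There
are $c,r_0>0$ such that every smooth metric $\lambda g$ on $M\cap U$ with
$\scal(\lambda g)\geq -1$ satisfies
\begin{equation}\label{schwarz-eq}
\lambda\geq c\,r^{-2}\quad\text{on } M\cap\{r<r_0\}.
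\end{equation}
\end{thm}

The estimate can fail at each of the three singularities excluded in (c), see
\S\ref{sec-sharp}. Our solution of the Yamabe problem is the following.

\begin{thm}\label{main}
Suppose that $X$ has a singular point of negative type.
\begin{enumerate}
\item[(i)] We have $\cY(X)=-\infty$, and no metric on $M$ conformal to $g$ has
nonnegative scalar curvature. There is a conformal metric $g_*$ with
$\scal(g_*)=-1$ such that $g_*\leq\tilde g$ for every conformal metric
$\tilde g$ with $\scal(\tilde g)\geq-1$.
\item[(ii)] If all singular points are of negative type, then $g_*$ is
complete. So is every conformal metric whose scalar curvature is bounded below.
\item[(iii)] If in addition the singular points are isolated, then the constant
multiples of $g_*$ are the only conformal metrics of constant scalar curvature.
\end{enumerate}
\end{thm}

No condition at the singular set is imposed on the competitors in (iii). A
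normal surface has isolated singularities, and an $n$-dimensional hypersurface
is not klt at a point of multiplicity greater than $n$. Hence we obtain

\begin{cor}
Let $X$ be singular, and let it be either a normal projective surface without
quotient singularities $\frac12(1,1)$, $\frac13(1,1)$, $\frac14(1,1)$, or a
hypersurface with isolated singularities, all of multiplicity greater than $n$.
Then the Yamabe problem for $(M,g)$ has exactly one solution up to scale. This
solution is complete and has negative scalar curvature.
\end{cor}

Our last result restricts the varieties on which the variational problem makes
sense. For a prime divisor $E$ over $X$ let $A(E)$ be its log discrepancy. Let
$\hat A(E)=1+\min_I\operatorname{ord}_E(dz_I)$ be its Mather log discrepancy,
where $dz_I$ runs over the coordinate $n$-forms of an ambient chart. We always
have $\hat A(E)\geq1$, and $\hat A(E)\geq n$ if the center of $E$ is a point.

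\begin{thm}\label{klt}
Suppose that $K_X$ is $\mathbb{Q}$-Cartier and $\cY(X)>-\infty$. Then
$A(E)\geq \hat A(E)/2n$ for every prime divisor $E$ over $X$. In particular $X$
is klt, and $A(E)\geq\frac12$ whenever the center of $E$ is a point. The constant
$\frac12$ is attained in every dimension.
\end{thm}

Two questions remain open. We do not solve the variational problem on varieties
with finite Yamabe constant. We also do not prove uniqueness when the singular
set has positive dimension.
\medskip

Let us describe the proof of Theorem \ref{schwarz} and the plan of the paper.
The necessary geometry is collected in \S\ref{sec-review}. We suppose that
\eqref{schwarz-eq} fails, and rescale $X$ at the scales where it does. The limit
is a cone, which may have several sheets.
\medskip

\begin{enumerate}
\item[1)] We select the sheet on which the conformal factor is smallest, and
show that its conformal Laplacian is nonnegative. This is done in
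\S\ref{sec-uniform}, using the Sobolev inequality in place of a Harnack
inequality across the necks.
\medskip
\item[2)] In \S\ref{sec-necks} we show that no neck is attached to this sheet.
This is the main step. A neck produces holomorphic $n$-forms whose limit has a
pole. A small power of the norm of such a form, divided by the conformal factor,
satisfies a differential inequality from which the unbounded curvature has
dropped out. The conformal factor must then grow like a power near the pole,
which contradicts an energy bound.
\medskip
\item[3)] It follows that the sheet is the whole cone. By an integrability
estimate proved in \S\ref{sec-forms}, the cone is klt in the
$\mathbb{Q}$-Gorenstein case. In \S\ref{sec-schwarz} we pass from the cone back
to $X$, and we classify the remaining surface singularities.
\end{enumerate}
\medskip

Theorem \ref{main} is proved in \S\ref{sec-solution} and Theorem \ref{klt} in
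\S\ref{sec-finite}.
\medskip

We end with further related work. For conical points it was already shown in
\cite{AB} that a negative eigenvalue of the model operator on the link forces
the Yamabe constant to be $-\infty$. Conical and edge versions of the problem
are also studied in \cite{JR,Via,Mon,FM}, and by means of the Yamabe flow in
\cite{CLV}. The analytic description of klt singularities by integrability of
pluricanonical forms is a basic tool in the theory of singular K\"ahler--Einstein
metrics \cite{EGZ}. The Sobolev inequality and cutoff functions on projective
varieties were used by Li and Tian \cite{LT}. The test function argument in
\S\ref{sec-forms} is of the kind introduced by Schoen, Simon and Yau \cite{SSY}.
The forms in \S\ref{sec-necks} are Rosenlicht differentials \cite[Ch.~IV]{Serre}
with parameters.

\section{Review of the geometry of singular varieties}\label{sec-review}

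\subsection{Conformal changes}
We write $R$ for the scalar curvature of the background metric, $\Delta$ for its
nonpositive Laplacian, and
\[
L=-a\Delta+R,\qquad p=\frac{n+1}{n-1}.
\]
If $\lambda=u^{p-1}$, then $\scal(\lambda g)=u^{-p}Lu$. In terms of $\lambda$, the
condition $\scal(\lambda g)\geq-1$ reads
\begin{equation}\label{log-eq}
\Delta\log\lambda+\frac{n-1}{2}|\nabla\log\lambda|^2\leq\frac{R+\lambda}{2n-1}.
\end{equation}
We write $L+V\geq0$ if $\int a|\nabla\phi|^2+(R+V)\phi^2\geq0$ for all compactly
supported smooth $\phi$. On a connected noncompact manifold and for smooth $V$,
this is equivalent to the existence of a positive solution of $(L+V)v=0$, see
\cite{FCS}.

The following truncation of $-\log\lambda$ removes the nonlinear term from
\eqref{log-eq}.

\begin{lemma}\label{psi-lemma}
Let $\scal(\lambda g)\geq-1$. Put $\psi=\log(1+1/\lambda)$ and
$W=(1-e^{-\psi})R+e^{-\psi}$. Then
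\begin{equation}\label{psi-eq}
\Delta\psi\geq\frac{n-1}{2}|\nabla\psi|^2-\frac{W}{2n-1},
\end{equation}
and for every compactly supported Lipschitz function $\phi$,
\begin{align}
\frac{n-1}{4}\int\phi^2|\nabla\psi|^2&\leq\frac{4}{n-1}\int|\nabla\phi|^2
+\frac1{2n-1}\int W\phi^2,\label{energy}\\
0&\leq\int a|\nabla\phi|^2+W\phi^2.\label{stability}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta=1/(1+\lambda)=1-e^{-\psi}$, so that $\theta\lambda=e^{-\psi}$. Then
$\nabla\psi=-\theta\nabla\log\lambda$, and
$\Delta\psi=-\theta\Delta\log\lambda+\theta(1-\theta)|\nabla\log\lambda|^2$.
Now \eqref{psi-eq} follows from \eqref{log-eq} and $\theta\geq\theta^2$.
Multiply it by $\phi^2$, integrate by parts, and use
$2|\phi||\nabla\phi||\nabla\psi|\leq\kappa\phi^2|\nabla\psi|^2+\kappa^{-1}|\nabla\phi|^2$.
The choices $\kappa=(n-1)/4$ and $\kappa=(n-1)/2$ give \eqref{energy} and
\eqref{stability}.
\end{proof}

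\subsection{Analysis on the regular part}\label{sec-facts}
We use the following standard facts. The first three also hold for complex
submanifolds immersed in Euclidean space.

\begin{enumerate}
\item[(F1)] By the Gauss equation, $R\leq C$. Since $M$ is minimal, smooth ambient
functions have locally bounded gradient and Laplacian on $M$.
\item[(F2)] If $\sigma$ is a holomorphic section of $K_M^{\otimes k}$, then
$\Delta\log|\sigma|^{2/k}=R$ where $\sigma\neq0$.
\item[(F3)] Under an isometric embedding of $\PP^N$ into Euclidean space, $M$ has
bounded mean curvature. The inequality of Michael and Simon \cite{MS} therefore
gives, for $\phi\in C_c^\infty(M)$,
\[
\|\phi\|_{2n/(n-1)}\leq C\left(\|\nabla\phi\|_2+\|\phi\|_2\right).
\]
\item[(F4)] An ambient ball of small radius $\rho$ centered on $X$ meets $M$ in a
set of volume comparable to $\rho^{2n}$. The singular set has real dimension at
most $2n-4$, so its $\rho$-neighborhood in $M$ has volume $O(\rho^4)$. Hence there
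are Lipschitz functions $0\leq\chi_l\leq1$, compactly supported in $M$, with
$\chi_l\to1$ pointwise and $\|\nabla\chi_l\|_3\to0$.
\end{enumerate}

\subsection{Deformation to the tangent cone}\label{sec-family}
Fix $x\in X$ and an affine chart $\C^N$ centered at $x$, in which the ambient
metric is standard at the origin. Let $T$ be the tangent cone at $x$. For an
integer $b\geq1$, let $\cX$ be the normalization of the closure of
\[
\{(z,t)\in\C^N\times\C^*: t^bz\in X\}
\]
in $\C^N\times\C$. We regard $z$ and $t$ as functions on $\cX$, and denote the
fibres of $t$ by $\cX_t$. Since $X$ is normal, the map $(z,t)\mapsto(t^bz,t)$
identifies $\{t\neq0\}$ with $(X\cap\C^N)\times\C^*$. The map $z:\cX_0\to\C^N$ is
finite with image $T$. The group $\C^*$ acts on $\cX$, lifting
$(z,t)\mapsto(\tau^bz,\tau^{-1}t)$.

We choose for $b$ a common multiple of the multiplicities of the components of the
divisor $\{t=0\}$ obtained for $b=1$. Then $t$ vanishes to first order along every
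component of $\cX_0$. Being a generically reduced Cartier divisor on a normal
variety, $\cX_0$ is reduced. Let $Y$ be its normalization. Let $Y^\circ$ be the
open set where $Y$ is smooth and $z$ is an immersion. It carries the pullback $g_0$
of the Euclidean metric.

\begin{defn}
A \emph{seam} is a prime divisor $D\subset Y$ such that, at a general point of $D$,
either $z$ is not an immersion or $\cX_0$ is singular at the image point.
\end{defn}

There are finitely many seams. One should think of them as the limits of the necks.
After a generic unitary change of coordinates, the following two conditions hold,
where $z'=(z_1,\dots,z_n)$ and $dz'=dz_1\wedge\dots\wedge dz_n$.
\begin{enumerate}
\item[(C1)] $T\cap\{z_I=0\}=\{0\}$ for every set $I$ of $n$ indices.
\item[(C2)] $|dz'|_{g_0}$ is bounded below on $Y^\circ$ near a general point of every
seam.
\end{enumerate}
To see (C2), take coordinates $(w,y)$ on $Y$ with $D=\{w=0\}$, and write
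$dz_I=w^mJ_I\,dw\wedge dy$ with $m$ maximal. Then $|dz'|^2_{g_0}$ is a constant
multiple of $|J_{1\dots n}|^2/\sum_I|J_I|^2$, and in generic coordinates
$J_{1\dots n}$ does not vanish identically on $D$.

By (C1) we have $|z|\leq C|z_I|$ on $X\cap\{|z|<\delta_0\}$ for small $\delta_0$. In
all analytic arguments we restrict to the open set $\{|t^bz|<\delta_0\}\subset\cX$.
There the map
\[
\pi=(z',t):\cX\to\C^n\times\C
\]
is a finite branched covering over $O\times\{|t|<\tau_O\}$, for every bounded open
$O\subset\C^n$ and small $\tau_O$. The same holds for each $(z_I,t)$.

For small real $t>0$ and $K\subset\C^n$, we write $M_t(K)$ for the regular part of
$\cX_t$ over $K$. It carries the rescaled metric $g_t=t^{-2b}g$. The constants in
(F1) and (F3) are uniform in $t$.

Choose a polynomial $h\neq0$ on $\C^n$ such that $\cX_0$ is an unramified covering of
$\{h\neq0\}$. For an irreducible component $P$ of $\cX_0$, the set
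$P^*=P\cap\{h(z')\neq0\}$ is a connected manifold. Over a compact set
$K\subset\{h\neq0\}$, the map $\pi$ is unramified for small $|t|$. Lifting segments
in the $t$-direction identifies $M_t(K)$ with the part of $\cX_0$ over $K$. Under
this identification $g_t\to g_0$ smoothly.

\begin{lemma}\label{connected}
The fibre $\pi^{-1}(0,0)$ is a single point $o$. If the normalization of a component
$P$ of $\cX_0$ contains no seam, then $P=\cX_0$.
\end{lemma}

\begin{proof}
The preimage of a small polydisc about $(0,0)$ has one connected component for each
point of $\pi^{-1}(0,0)$, and each component maps onto the polydisc. Only one point
lies over $(0,t)$ for $t\neq0$. This proves the first claim. Every component of
$\cX_0$ maps onto $\C^n$ and so contains $o$.

The completed local ring of $\cX$ at $o$ is a domain of dimension $n+1$, because
$\cX$ is normal. Grothendieck's connectedness theorem \cite[Exp.~XIII,
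Th.~2.1]{SGA2} states that a hypersurface in the spectrum of such a ring cannot be
disconnected by removing a closed subset of dimension at most $n-2$. If
$P\neq\cX_0$, then $P$ therefore meets another component in dimension $n-1$. This
gives a seam.
\end{proof}

\begin{lemma}\label{integrable}
Let $K\subset\C^n$ be compact. Let $f$ be holomorphic near $K\times\{0\}$, and suppose
that $f(\cdot,0)$ does not vanish on any open set. There are $s_0,C>0$ such that for
all small $t>0$
\[
\int_{M_t(K)}\left(1+|f\circ\pi|^{-s_0}\right)\leq C.
\]
\end{lemma}

\begin{proof}
By compactness it suffices to work near one point of $\cX_0$. The volume form of $g_t$
is at most $C\sum_I|dz_I\wedge d\bar z_I|$, so we may fix $I$. A neighborhood of the
point is a finite branched covering of a polydisc by means of $(z_I,t)$. Let $H$ be the
product of the values of $f\circ\pi$ over the sheets. It is holomorphic on the polydisc,
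and $|H(z_I,t)|\leq C|f\circ\pi|$. Also $H(\cdot,0)\not\equiv0$, since the zeros of
$f\circ\pi$ on $\cX_0$ have dimension at most $n-1$. After a linear change of $z_I$,
the Weierstrass preparation theorem writes $H$ locally as a unit times a monic
polynomial, of some degree $k$, in one of the variables $z_I$. Then
$\int|H(\cdot,t)|^{-s}$ is bounded uniformly in $t$ for $ks<2$.
\end{proof}

\begin{lemma}\label{moser}
Let $q=2n+2$, and let $K\subset O\subset\C^n$, with $K$ compact and $O$ open and
bounded. Let $v\geq0$ be locally Lipschitz on $M_t(O)$. Suppose that
$v,f\in L^q(M_t(O))$ and that $\Delta v\geq-C_0v-f$ weakly. Then
\[
\sup_{M_t(K)}v\leq C\left(\|v\|_q+\|f\|_q\right),
\]
where $C$ depends on $C_0$, $K$ and $O$, but not on the small parameter $t$.
\end{lemma}

\begin{proof}
Let $\eta=\eta(z')$ be a cutoff function supported in $O$. Since $q\geq6$, (F4) gives
$\int\eta^2v^2|\nabla\chi_l|^2\leq\|v\|_6^2\|\nabla\chi_l\|_3^2\to0$. Testing the
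inequality with $\eta^2\chi_l^2v$, we find that $\eta v$ lies in the $W^{1,2}$-closure
of the compactly supported functions. Thus $\eta^2$ times any truncated power of $v$
is an admissible test function. Moser's iteration \cite[Theorem 8.17]{GT} now
applies, see also \cite[\S1.3]{ACM}. It uses only the cutoffs $\eta$, the uniform
Sobolev inequality (F3), the uniform volume bound of Lemma \ref{integrable}, and
$q>n$.
\end{proof}

\section{Integrability of pluricanonical forms}\label{sec-forms}

The result of this section is applied both to $X$ and to the cone $Y$. We let
$(Z,Z^\circ)$ be either $(X,M)$ or $(Y,Y^\circ)$. In the second case we assume that
$\cX_0$ is irreducible and has no seams. In both cases $Z$ is normal, it has a finite
map $z$ to the ambient space, and $Z\setminus Z^\circ$ has codimension at least two.
We define $\hat A(E)$ by means of this map.

\begin{prop}\label{forms}
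Suppose that $K_Z$ is $\mathbb{Q}$-Cartier. Suppose also that for every $\vep>0$ there
is $C_\vep$ with
\begin{equation}\label{semibounded}
\int(a+\vep)|\nabla\phi|^2+(R+C_\vep)\phi^2\geq0\qquad
\text{for all }\phi\in C_c^\infty(Z^\circ).
\end{equation}
Then $A(E)\geq\hat A(E)/2n$ for every prime divisor $E$ over $Z$. In particular $Z$ is
klt.
\end{prop}

\begin{proof}
If the center of $E$ meets $Z^\circ$, then $A(E)=\hat A(E)$. Otherwise we choose a
resolution $\mu:\tilde Z\to Z$ which is an isomorphism over $Z^\circ$ and has the
following properties. The preimage of $Z\setminus Z^\circ$ is a simple normal crossing
divisor $\bigcup E_i$, the divisor $E$ is one of the $E_i$, and the coefficients of the
forms $\mu^*dz_I$ generate a locally principal ideal. Let $\theta_i$ be the defining
section of $E_i$, measured in a smooth Hermitian metric.

We work on a small neighborhood of a point of $Z$, where $kK_Z$ has a generator
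$\sigma$. Put $F=|\sigma|^{2/k}$ and $f=\log F$. The volume form of the metric is
$\prod|\theta_i|^{2\hat A(E_i)-2}$ times a smooth positive volume form on $\tilde Z$,
and
\[
f=\sum_i\bigl(A(E_i)-\hat A(E_i)\bigr)\log|\theta_i|^2+\text{a smooth function on }
\tilde Z.
\]
Hence $F^s$ is locally integrable if and only if
\begin{equation}\label{criterion}
\hat A(E_i)-s\bigl(\hat A(E_i)-A(E_i)\bigr)>0
\end{equation}
for all $E_i$ over the neighborhood. This holds for small $s>0$. It suffices to prove it
for all $s<2n/(2n-1)$, since the limiting inequality is $2nA(E_i)\geq\hat A(E_i)$.
\medskip

\noindent\textbf{The function $f$ has finite energy.}
Let $\omega$ be the pullback of the K\"ahler form to $\tilde Z$, and let
$E_i=\{w=0\}$ locally. The image of $E_i$ has dimension at most $n-2$. Therefore the
smooth form $\sqrt{-1}\,dw\wedge d\bar w\wedge\omega^{n-1}$ vanishes at the points of
$E_i$, and its quotient by $|w|^2$ is integrable. This says that
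$\nabla\log|\theta_i|$ is locally in $L^2$, and so is $\nabla f$.

We also obtain cutoff functions $\chi_l=\chi(l^{-1}\sum_i\log|\theta_i|)$, where
$\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. They vanish near
$Z\setminus Z^\circ$, tend to $1$, and satisfy $\nabla\chi_l\to0$ locally in $L^2$.
\medskip

\noindent\textbf{Gain of integrability.}
Suppose that $F^s$ is locally integrable for some $0<s<4/a$. Let $\eta$ be a smooth
ambient cutoff function. For $\Lambda>0$ put $v=\exp(\frac s2\min(f,\Lambda))$. We insert
$\phi=\chi_l\eta v$ into \eqref{semibounded}, use $R=\Delta f$, and integrate by parts.
Since $v$ is bounded and $\nabla f\in L^2$, we may let $l\to\infty$. This gives
\begin{equation}\label{test}
\int\nabla(\eta^2v^2)\cdot\nabla f\leq(a+\vep)\int|\nabla(\eta v)|^2
+C_\vep\int\eta^2v^2.
\end{equation}
We have $\nabla v^2\cdot\nabla f=(4/s)|\nabla v|^2$. Moreover $v^2\nabla f=\nabla H(f)$,
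where
\[
H(y)=\int_{-\infty}^y e^{s\min(y',\Lambda)}dy'\leq e^{sy}/s.
\]
The function $H(f)$ is locally in $W^{1,2}$. Using $\chi_l$ once more, we see that the
left side of \eqref{test} equals
\[
\frac4s\int\eta^2|\nabla v|^2-\int H(f)\,\Delta\eta^2.
\]
Choose $\vep$ with $a+\vep<4/s$. By (F1) we obtain
$\int\eta^2|\nabla v|^2\leq C\int_{\operatorname{supp}\eta}F^s$, with $C$ independent of
$\Lambda$. Apply (F3) to $\chi_l\eta v$, and let $l\to\infty$ and then
$\Lambda\to\infty$. It follows that $F^{sn/(n-1)}$ is locally integrable.

Starting from a small exponent and iterating, we reach every exponent below
$\frac4a\cdot\frac n{n-1}=\frac{2n}{2n-1}$.
\end{proof}

\section{Uniform estimates of the rescaled conformal factors}\label{sec-uniform}

In this section and the next two, we assume that the conclusion of Theorem
\ref{schwarz} fails at a singular point $x$. Our goal is to show that $x$ is not of
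negative type.

By assumption there are metrics on $M\cap U$ with scalar curvature at least $-1$, and
points $x_j\to x$, such that the $j$-th conformal factor at $x_j$ is $o(|x_j|^{-2})$. We
use the family of \S\ref{sec-family}, with $\delta_0$ so small that
$X\cap\{|z|<\delta_0\}\subset U$. Put $t_j=|x_j|^{1/b}$ and $M_j=M_{t_j}$. On $M_j$ we
write the $j$-th metric as $\lambda_jg_{t_j}$, and we set
\[
\psi_j=\log(1+1/\lambda_j).
\]
Then $\lambda_j\to0$ at the points $x_j/|x_j|$, so that
\begin{equation}\label{blowup}
\sup_{M_j(\{|z'|\leq1\})}\psi_j\to\infty.
\end{equation}
All constants below are independent of $j$, and all statements are for large $j$.

Lemma \ref{psi-lemma} applies with $W\leq C$. Taking $\phi=\eta(z')\chi_l$ in
\eqref{energy} and letting $l\to\infty$, we find for each compact $K\subset\C^n$
\begin{equation}\label{energy-j}
\int_{M_j(K)}|\nabla\psi_j|^2\leq C_K.
\end{equation}
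For each component $P$ of $\cX_0$, fix a small ball in $P^*$ and let $m_j(P)$ be the
mean of $\psi_j$ over it. Put $m_j=\max_Pm_j(P)$.

\begin{lemma}\label{upper}
For each compact $K\subset\C^n$ we have $\psi_j\leq m_j+C_K$ on $M_j(K)$. In particular
$m_j\to\infty$.
\end{lemma}

\begin{proof}
Each $P^*$ is connected. By \eqref{energy-j} and the Poincar\'e inequality,
$\psi_j-m_j(P)$ is therefore bounded in $W^{1,2}_{\rm loc}(P^*)$. Since
$\Delta\psi_j\geq-C$ and the metrics converge smoothly, it is locally bounded above on
$P^*$.

Fix a bounded open set $O\supset K$. We have shown that for each $\delta>0$ there is
$C_\delta$ with $\psi_j\leq m_j+C_\delta$ on $M_j(\bar O\cap\{|h|\geq\delta\})$. Put
\[
V=\exp\left(-\tfrac{n-1}2(\psi_j-m_j-C_\delta)\right),\qquad v=(1-V)_+.
\]
By \eqref{psi-eq}, $\Delta V\leq CV$ with $C$ independent of $\delta$. Hence
$0\leq v\leq1$ and $\Delta v\geq-C\,\mathbf 1_{\{v>0\}}$ weakly. On $M_j(O)$ the set
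$\{v>0\}$ lies over $\{|h|<\delta\}$. By Lemma \ref{integrable} its volume is at most
$C\delta^{s_0}$. Lemma \ref{moser} now gives $v\leq C\delta^{s_0/q}$ on $M_j(K)$.

For a sufficiently small fixed $\delta$ this is at most $\frac12$. Then $V\geq\frac12$ on
$M_j(K)$, which is the first claim. The second follows from \eqref{blowup}.
\end{proof}

We pass to a subsequence along which $m_j=m_j(P)$ for one fixed component $P$. Passing to
a further subsequence,
\[
\psi_j-m_j\to\psi_\infty\quad\text{weakly in }W^{1,2}_{\rm loc}(P^*)
\text{ and almost everywhere.}
\]

\begin{prop}\label{limit}
The function $\psi_\infty$ has finite Dirichlet integral on the part of $P^*$ over any
compact subset of $\C^n$. Moreover $L\geq0$ on the component of $Y^\circ$ that contains
$P^*$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{energy-j} by lower semicontinuity. Since
$m_j\to\infty$, we have $e^{-\psi_j}\to0$ almost everywhere on $P^*$. By dominated
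convergence, \eqref{stability} gives $L\geq0$ on $P^*$. The complement of $P^*$ in the
component of $Y^\circ$ is a complex hypersurface in a manifold. It has zero capacity, so
the inequality extends across it.
\end{proof}

\section{Exclusion of necks}\label{sec-necks}

We keep the component $P$ selected above.

\begin{prop}\label{no-seam}
The normalization of $P$ contains no seam.
\end{prop}

Suppose that it contains a seam $D$. Then $\pi(D)$ is a component of $\{h=0\}$. Choose a
general point of $\pi(D)$, and a small polydisc $B\subset\C^n$ about it with coordinates
$(\xi,y)\in\C\times\C^{n-1}$ such that $B\cap\{h=0\}=\{\xi=0\}$. Over $B$, the
normalization $Y$ is a disjoint union of sheets $Q_i$. Each $Q_i$ is a polydisc with
coordinates $(w,y)$, on which $\xi=w^{k_i}$. We number the sheets so that the divisor
$\{w=0\}\subset Q_1$ lies in $D$.

After moving the center of $B$ along $\{\xi=0\}$ and shrinking $B$, we may assume the
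following.
\begin{itemize}
\item We have $|dz'|_{g_0}\geq c>0$ on $Q_1\cap\{w\neq0\}$. This is (C2).
\item For any two sheets, the maps $y\mapsto(0,y)\in Q_i\to\cX_0$ either coincide or have
disjoint images.
\item The sheaf $\pi_*\cO_{\cX}$ is free near $\bar B\times\{0\}$, with a basis
$e_1,\dots,e_d$.
\end{itemize}
For the last point, note that $\pi_*\cO_\cX$ is reflexive because $\cX$ is normal. A
reflexive sheaf on a manifold is locally free outside a set of codimension at least three
\cite[Cor.~1.4]{Har}, whereas $\pi(D)\times\{0\}$ has codimension two.

\subsection{Holomorphic forms with a pole in the limit}
We write $\Tr$ for the sum over the sheets of $\pi$.

\begin{lemma}\label{pole}
There are a meromorphic function $\Phi$ on $\cX$ and a holomorphic function $\mathfrak d$
on the base, both defined over a neighborhood of $B\times\{0\}$, with the following
properties.
\begin{enumerate}
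\item[(i)] $\mathfrak d\neq0$ on $\{t=0,\ \xi\neq0\}$, and $(\mathfrak d\circ\pi)\Phi$ is
holomorphic.
\item[(ii)] $\Phi=1/w$ on $Q_1\cap\{w\neq0\}$.
\item[(iii)] For small $t>0$, the form $\sigma_t=\Phi\,dz'$ is holomorphic on $M_t(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a meromorphic function $\Phi_0$ on $\bigsqcup Q_i$, equal to $1/w$ on
$Q_1$, such that $\Tr(\Phi_0f)$ is holomorphic on $B$ for every holomorphic function $f$
on $\cX_0$ over $B$.

If $k_1\geq2$, let $\Phi_0=0$ on the other sheets. In the expansion of $f/w$ in powers of
$w$, the trace keeps only the exponents divisible by $k_1$. Since $-1$ is not among them,
the trace is holomorphic.

If $k_1=1$, then $z$ is an immersion on $Q_1$, so $\cX_0$ must be singular along the image
of $D$. Hence some other sheet, say $Q_2$, has the same image of $\{w=0\}$ in $\cX_0$.
Otherwise the image of $Q_1$ would be an open subset of $\cX_0$ isomorphic to $B$. Let
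$\Phi_0=1/\xi$ on $Q_1$, let $\Phi_0=-1/(k_2\xi)$ on $Q_2$, and let $\Phi_0=0$ elsewhere.
Then
\[
\Tr(\Phi_0f)=\xi^{-1}\left(\Tr_{Q_1}f-k_2^{-1}\Tr_{Q_2}f\right).
\]
The bracket vanishes at $\xi=0$, so the trace is again holomorphic.

Now put $\ell_i=\Tr(\Phi_0\,e_i|_{t=0})$, and regard it as a holomorphic function on the
base that is independent of $t$. Let $G_{ik}=\Tr(e_ie_k)$, with inverse matrix $G^{ik}$.
Define
\[
\mathfrak d=\det(G_{ik}),\qquad\Phi=\sum_{i,k}\ell_i\,G^{ik}e_k.
\]
Where $\pi$ is unramified, the $e_i$ restrict to a basis of the functions on each fibre.
There $\mathfrak d\neq0$, which gives (i). We have $\Tr(\Phi e_i)=\ell_i$. Hence
$\Phi=\Phi_0$ over $\{t=0,\ \xi\neq0\}$, which gives (ii). It also follows that
$\Tr(\Phi f)$ is holomorphic for every local section $f$ of $\pi_*\cO_\cX$.

For (iii), consider a general point of any hypersurface in the base. Over it, $\cX$ is a
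disjoint union of cyclic coverings, each of the form $\zeta=\tilde w^e$ with the other
coordinates unchanged. If $\Phi$ had a pole of order at least $e$ on such a sheet, then a
suitable power of $\tilde w$, extended by zero to the other sheets, would give a function
$f$ for which $\Tr(\Phi f)$ has a pole. So $\tilde w^{e-1}\Phi$ is holomorphic. Thus
$\Phi\,dz'\wedge dt$ has no pole along any divisor, and it is holomorphic on the regular
part of $\cX$. On the regular part of $\{t\neq0\}$ the function $t$ is a submersion, and
(iii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{no-seam}}
Shrink $B$ slightly, and let $F_j=|\sigma_{t_j}|^2$ on $M_j(B)$. By Lemma \ref{pole}(i) we
have $F_j\leq C|\mathfrak d\circ\pi|^{-2}$. By Lemma \ref{integrable} we may therefore fix
$s$ with
\begin{equation}\label{choice-s}
0<s\leq\frac1{2n-1},\qquad\|F_j^s\|_{L^q(M_j(B))}\leq C.
\end{equation}
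Consider the function
\[
v_j=F_j^s/\lambda_j.
\]
Where $F_j>0$, (F2) and \eqref{log-eq} give
\[
\Delta\log v_j\geq-\left(\frac1{2n-1}-s\right)R-\frac{\lambda_j}{2n-1}\geq-C-\lambda_j.
\]
Only the upper bound on $R$ has been used here. Since $\Delta v_j\geq v_j\Delta\log v_j$
and $v_j\lambda_j=F_j^s$, we obtain
\[
\Delta v_j\geq-Cv_j-F_j^s\quad\text{on }\{v_j>0\}.
\]
By Lemma \ref{upper}, $1/\lambda_j\leq e^{\psi_j}\leq Ce^{m_j}$. With \eqref{choice-s} this
gives $\|v_j\|_q\leq Ce^{m_j}$. Apply Lemma \ref{moser} to $(v_j-\delta)_+$ and let
$\delta\to0$. Over a smaller polydisc $B'$ with the same center we find
$v_j\leq Ce^{m_j}$. Since $1/\lambda_j=e^{\psi_j}-1$, this means
\[
s\log F_j+(\psi_j-m_j)+\log(1-e^{-\psi_j})\leq C.
\]

We pass to the limit on $Q_1\cap\{w\neq0\}\subset P^*$. There $\psi_j\to\infty$ almost
everywhere. By Lemma \ref{pole}(ii), $F_j\to|w|^{-2}|dz'|^2_{g_0}\geq c^2|w|^{-2}$. Hence,
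over $B'$,
\begin{equation}\label{growth}
\psi_\infty\leq C+2s\log|w|\quad\text{almost everywhere on }Q_1.
\end{equation}

On the other hand, let $\omega_0$ be the K\"ahler form of $g_0$. The functions $y_l$ are
holomorphic functions of $z'$, so
$\omega_0\geq c\sqrt{-1}\sum_l dy_l\wedge d\bar y_l$ on $Q_1$. The energy density of
$\psi_\infty$ is a constant multiple of
$\sqrt{-1}\,\partial\psi_\infty\wedge\bar\partial\psi_\infty\wedge\omega_0^{n-1}$. By
Proposition \ref{limit}, $|\partial_w\psi_\infty|^2$ is therefore integrable with respect
to Lebesgue measure in $(w,y)$.

Thus for almost every $y$, the function $\psi_\infty(\cdot,y)$ has finite Dirichlet
integral on a punctured disc. By the Cauchy--Schwarz inequality, its mean over the circle
$|w|=\rho$ is $O(\sqrt{\log(1/\rho)})$ as $\rho\to0$. This contradicts \eqref{growth}.
\qed

\section{The Schwarz lemma at a singular point}\label{sec-schwarz}

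We now finish the proof of Theorem \ref{schwarz}. Propositions \ref{limit} and
\ref{no-seam} and Lemma \ref{connected} show that
\begin{equation}\label{conclusion}
\cX_0\text{ is irreducible, it has no seams, and }L\geq0\text{ on }Y^\circ.
\end{equation}
In particular the tangent cone $T=z(\cX_0)$ is irreducible, so condition (b) of Definition
\ref{def-neg} fails. It remains to show that (a) and (c) fail as well.

\subsection{The $\mathbb{Q}$-Gorenstein case}
Suppose that $kK_X$ has a generator $\sigma$ on a Zariski neighborhood $X'$ of $x$. The set
$\{t^bz\in X'\}$ is a neighborhood of $\cX_0$ in $\cX$. Away from $\cX_0$ it is
$X'\times\C^*$, where $\sigma\otimes dt^{k}$ generates $kK_\cX$. The divisor of this section
is thus supported on $\cX_0$. Since $\cX_0$ is irreducible and reduced, it is the divisor of
a power of $t$. Hence $K_\cX$ is $\mathbb{Q}$-Cartier near $\cX_0$.

The Cartier divisor $\cX_0$ is smooth in codimension one, and so $\cX$ is smooth at its
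points of codimension one. The different therefore vanishes, and
$K_Y=(K_\cX+\cX_0)|_Y$ is $\mathbb{Q}$-Cartier. By \eqref{conclusion} and Proposition
\ref{forms}, $Y$ is klt.

We now use inversion of adjunction \cite[Theorem 4.9]{Kol}. Let $S$ be a reduced divisor on
a normal variety $\cX$, with $K_\cX+S$ $\mathbb{Q}$-Cartier. If the normalization of $S$,
together with the different, is klt, then $(\cX,S)$ is purely log terminal near $S$. In our
case it follows that $\cX$ is klt near $o$. The points with $z=0$ and $t\neq0$ tend to $o$
as $t\to0$, by Lemma \ref{connected}. Hence $X\times\C^*$ is klt at $(x,t)$ for small $t$,
and $X$ is klt at $x$. So (a) fails.

\subsection{The case of surfaces}
Let $n=2$. The set where $\cX_0$ is singular or $z$ is not an immersion is finite, by
\eqref{conclusion}. It is also $\C^*$-invariant, so it is contained in $\{o\}$.

Let $\tilde X\to X$ be the normalized blow-up of $x$, with reduced exceptional curve $V$.
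The chart of $\tilde X$ belonging to the coordinate $z_1$ is the quotient of the slice
$S=\{z_1=1\}\subset\cX$ by the $b$-th roots of unity. These act on $t$ and fix the other
coordinates $z_i$. The slice is transverse to the $\C^*$-orbits. So $S\cap\{t=0\}$ is a
smooth curve, immersed by $(z_2,\dots,z_N)$, and at each of its points some pair $(z_i,t)$
is a coordinate system on $S$. The quotient then has local coordinates $(z_i,t^e)$, where
$e$ is the order of the stabilizer.

We conclude that $\tilde X$ is smooth along $V$, and that $V$ is a smooth curve immersed in
$\PP^{N-1}$. It is irreducible because $\cX_0$ is. Let $\gamma$ be its genus, let $\delta$
be its degree in $\PP^{N-1}$, and let $d=-V^2\geq1$. The maximal ideal of $x$ generates
$\cO(-kV)$ for some $k\geq1$. Hence $\delta=kd\geq d$.

We next compute the curvature of $Y^\circ$. Locally $z=\zeta\,\Gamma(w)$, where $w$ is a
coordinate on $V$, $\Gamma$ is a holomorphic lift of $V\to\PP^{N-1}$, and $\zeta\neq0$. The
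volume form is a constant multiple of $|\zeta|^2|\Gamma\wedge\Gamma'|^2$ times Lebesgue
measure in $(\zeta,w)$. The forms
\[
\Omega=\sqrt{-1}\,\partial\bar\partial\log|\Gamma|^2,\qquad
\Theta=\sqrt{-1}\,\partial\bar\partial\log|\Gamma\wedge\Gamma'|^2
\]
are globally defined on $V$. They represent $2\pi$ times the first Chern classes of
$\cO(1)$ and of $K_V\otimes\cO(2)$, so
\[
\int_V\Omega=2\pi\delta,\qquad\int_V\Theta=2\pi(2\gamma-2+2\delta).
\]
With $r=|z|$ we have $\Delta\log|\Gamma|^2=\Delta\log r^2=4r^{-2}$. By (F2),
\[
R=-\Delta\log|\Gamma\wedge\Gamma'|^2=-4r^{-2}\,\Theta/\Omega.
\]
The volume form is also a constant multiple of $r^3dr\wedge d\arg\zeta\wedge\Omega$. We
apply $L\geq0$ to functions $\phi(r)$, noting that $a=6$. This gives
\[
\int_0^\infty\left(6\,\phi'^2-4\,\frac{2\gamma-2+2\delta}{\delta}\,
\frac{\phi^2}{r^2}\right)r^3dr\geq0\qquad\text{for all }\phi\in C_c^\infty(0,\infty).
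\]
The best constant in Hardy's inequality on $\mathbb R^4$ is $1$. Therefore
$4(2\gamma-2+2\delta)\leq6\delta$, that is, $\delta\leq4-4\gamma$.

It follows that $\gamma=0$ and $d\leq4$. If $d=1$, then $x$ is a smooth point by
Castelnuovo's criterion. If $d\geq2$, then the singularity obtained by contracting a smooth
rational curve of self-intersection $-d$ is the cone over the rational normal curve of degree
$d$, see \cite{Bri}. So (c) fails, and Theorem \ref{schwarz} is proved. \qed

\section{Solution of the Yamabe problem}\label{sec-solution}

\subsection{The smallest solution}
The construction by exhaustion is classical, compare \cite{AM2}. We include it because we
need the two integral bounds.

\begin{prop}\label{minimal}
Suppose that $L\geq0$ fails on $M$. Then $Lu=-u^p$ has a smooth positive solution $u_*$ such
that $u_*\leq v$ for every smooth $v>0$ on $M$ with $Lv\geq-v^p$. For every compactly
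supported Lipschitz function $\eta\geq0$,
\begin{equation}\label{KO}
\int\eta^{2n}u_*^{p+1}\leq\int\left(an^2|\nabla\eta|^2+|R|\eta^2\right)^n.
\end{equation}
If $\cY(X)>-\infty$, then $\int_Mu_*^{p+1}\leq|\cY(X)|^n$.
\end{prop}

\begin{proof}
Exhaust $M$ by smooth connected domains $\Omega_k\Subset\Omega_{k+1}$. For large $k$, the first
Dirichlet eigenvalue of $L$ on $\Omega_k$ is negative. A small multiple of its eigenfunction
and a large constant are barriers. We obtain a solution $u_k>0$ on $\Omega_k$ which vanishes
on the boundary.

Let $v>0$ on $\bar\Omega_k$ satisfy $Lv\geq-v^p$. In the metric $v^{p-1}g$, the quotient
$\varrho=u_k/v$ satisfies $a\Delta\varrho\geq\varrho^p-\varrho$. At a maximum this gives
$\varrho\leq1$. Hence $u_k\leq v$, and in particular $u_k\leq u_{k+1}$.

Testing the equation with $\eta^{2n}u_k$, we find
\[
\int\eta^{2n}u_k^{p+1}\leq\int\left(an^2|\nabla\eta|^2+|R|\eta^2\right)\eta^{2n-2}u_k^2.
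\]
Since $p+1=2n/(n-1)$, H\"older's inequality gives \eqref{KO} for $u_k$. As
$a\Delta u_k\geq Ru_k$, the $u_k$ are then locally bounded. They increase to a smooth solution
$u_*$. Finally,
\[
\cY(X)\|u_k\|_{p+1}^2\leq\int u_kLu_k=-\int u_k^{p+1},
\]
which gives the last claim.
\end{proof}

\subsection{Existence and completeness}
We prove parts (i) and (ii) of Theorem \ref{main}. Let $x$ be of negative type. If
$\scal(\lambda g)\geq0$, then Theorem \ref{schwarz} applies to $\vep\lambda g$ for every
$\vep>0$, with the same constant $c$. This is impossible. In particular there is no positive
solution of $Lv=0$, so $L\geq0$ fails. Proposition \ref{minimal} then gives
$g_*=u_*^{p-1}g$.

By Theorem \ref{schwarz} and (F4), $\vol(g_*)\geq c\int_{\{r<r_0\}}r^{-2n}=\infty$. By the last
claim of Proposition \ref{minimal}, $\cY(X)=-\infty$. This proves (i).

Suppose that all singular points are of negative type. Let $\tilde g$ be a conformal metric with
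scalar curvature bounded below. After scaling, $\scal(\tilde g)\geq-1$. A curve which leaves
every compact subset of $M$ accumulates at some singular point $x$. By Theorem \ref{schwarz} at
$x$, the function $\log\min(r,r_0)$ has bounded gradient with respect to $\tilde g$. It is
unbounded along the curve, so the curve has infinite length. This proves (ii).

\subsection{Uniqueness}
We now prove (iii). The argument is a form of the maximum principle under a volume growth
condition, in the spirit of \cite{PRS}.

Let $r$ be a smooth positive function on $M$ which equals the Euclidean distance near each
singular point, and put $\tau=-\log r$. The sets $\{\tau\leq\Lambda\}$ are compact. By Theorem
\ref{schwarz}, $|\nabla\tau|_{g_*}\leq C$. For $\Lambda>0$ let $\eta$ be the piecewise linear
function of $\tau$ which is $1$ for $\tau\leq\Lambda$ and $0$ for $\tau\geq\Lambda+1$.

Near a singular point, the norm of the Euclidean second fundamental form of $M$ is a continuous
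semialgebraic function. Its maximum on $\{r=\rho\}$ is semialgebraic in $\rho$, and so is bounded
by a power of $1/\rho$. Hence $|R|\leq Cr^{-\nu}$ for some $\nu$. Now \eqref{KO} gives, for some
$\kappa>0$,
\begin{equation}\label{volume}
\vol_{g_*}\{\tau\leq\Lambda\}\leq Ce^{\kappa\Lambda}.
\end{equation}

By (i), a conformal metric of constant scalar curvature may be scaled so that its scalar
curvature is $-1$. It then has the form $(1+v)^{p-1}g_*$ with $v\geq0$. From here on all
operators and integrals refer to $g_*$. We have
\[
a\Delta v=(1+v)^p-(1+v)\geq c\,(v+v^p).
\]
Testing with $\phi^2v^k$, where $k\geq1$, gives
\begin{equation}\label{caccioppoli}
c\int\phi^2\left(v^{k+1}+v^{k+p}\right)\leq\frac ak\int|\nabla\phi|^2v^{k+1}.
\end{equation}
Let $I(\Lambda)=\int_{\{\tau\leq\Lambda\}}v^{k+1}$. The choice $\phi=\eta$ yields
\[
I(\Lambda)\leq\frac{C_1}k\,I(\Lambda+1),
\]
with $C_1$ independent of $k$ and $\Lambda$. Next take $\phi=\eta^l$ with $l=(k+p)/(p-1)$. Then
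\eqref{caccioppoli} gives $\int\eta^{2l}v^{k+p}\leq C_k\int\eta^{2l-2}v^{k+1}$. Since
$2l(k+1)/(k+p)=2l-2$, H\"older's inequality and \eqref{volume} bound both integrals by
$C_ke^{\kappa\Lambda}$. Thus $I(\Lambda)\leq C_ke^{\kappa\Lambda}$.

Combining the two estimates, we obtain for every positive integer $i$
\[
I(\Lambda)\leq(C_1/k)^i\,C_k\,e^{\kappa(\Lambda+i)}.
\]
Fix $k>C_1e^\kappa$ and let $i\to\infty$. Then $I(\Lambda)=0$ for all $\Lambda$, so $v=0$. This
completes the proof of Theorem \ref{main}. \qed

\section{Varieties with finite Yamabe constant}\label{sec-finite}

\subsection{The bound on the discrepancies}
We prove Theorem \ref{klt}. By Proposition \ref{forms} it suffices to verify
\eqref{semibounded} on $M$. This is clear if $L\geq0$. Otherwise, Proposition \ref{minimal} shows
that $\lambda_*=u_*^{p-1}$ lies in $L^n(M)$. Since $(L+\lambda_*)u_*=0$, we have
$L+\lambda_*\geq0$. For every $\Lambda>0$,
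\[
\int\lambda_*\phi^2\leq\Lambda\int\phi^2+
\bigl\|\lambda_*\mathbf 1_{\{\lambda_*>\Lambda\}}\bigr\|_n\,\|\phi\|^2_{2n/(n-1)}.
\]
The $L^n$ norm on the right tends to zero as $\Lambda\to\infty$. Together with (F3) this gives
\eqref{semibounded}. It remains to show that the constant $\frac12$ is attained, which we do
next.

\subsection{Sharpness of the results}\label{sec-sharp}
For $d\geq2$, let $X_d$ be the projective cone over the Veronese embedding of $\PP^{n-1}$ of
degree $d$. Its only singular point is the vertex, which is the quotient singularity
$\C^n/\mathbb Z_d$. The exceptional divisor $E$ of the blow-up of the vertex has $A(E)=n/d$ and
$\hat A(E)=n$.

We parametrize the affine cone by the monomials of degree $d$ in $\zeta\in\C^n$, normalized so
that $r=|\zeta|^d$. This parametrization is $U(n)$-equivariant. We choose a K\"ahler metric on
the ambient projective space which is Euclidean near the vertex. By symmetry and homogeneity,
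$|d\zeta_1\wedge\dots\wedge d\zeta_n|^2=c\,r^{2n/d-2n}$ there. By (F2),
\[
R=-4(n-1)\left(n-\frac nd\right)r^{-2},
\]
and hence
\[
Lr^{-\beta}=\left[a\beta(2n-2-\beta)-4(n-1)\left(n-\frac nd\right)\right]r^{-\beta-2}.
\]
The bracket is negative at $\beta=0$, and it equals $(n-1)(4n/d-2)$ at $\beta=n-1$. If
$d\leq2n$, it therefore has a zero $\beta\in(0,n-1]$. We obtain a scalar flat conformal metric
near the vertex. Its small multiples violate \eqref{schwarz-eq}. For $n=2$ this shows that none
of the degrees $2,3,4$ can be removed from the exceptions in Definition \ref{def-neg}(c).

Finally, extend $r^{-\beta}$ to a smooth positive function $v$ on the regular part of $X_d$.
Then $V=-Lv/v$ has compact support and $L+V\geq0$. Hence
$\cY(X_d)\geq-\|V\|_n>-\infty$. For $d=2n$ we have $A(E)=\frac12=\hat A(E)/2n$. This completes the
proof of Theorem \ref{klt}. \qed

\begin{thebibliography}{ACM14}

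\bibitem[AkBo03]{AB} K.~Akutagawa and B.~Botvinnik, \emph{Yamabe metrics on cylindrical
manifolds}, Geom. Funct. Anal. \textbf{13} (2003), 259--333.

\bibitem[ACM13]{ACM2} K.~Akutagawa, G.~Carron and R.~Mazzeo, \emph{The Yamabe problem on
Dirichlet spaces}, arXiv:1306.4373.

\bibitem[ACM14]{ACM} K.~Akutagawa, G.~Carron and R.~Mazzeo, \emph{The Yamabe problem on
stratified spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1039--1079.

\bibitem[AvMc88a]{AM1} P.~Aviles and R.~McOwen, \emph{Complete conformal metrics with negative
scalar curvature in compact Riemannian manifolds}, Duke Math. J. \textbf{56} (1988), 395--398.

\bibitem[AvMc88b]{AM2} P.~Aviles and R.~McOwen, \emph{Conformal deformation to constant negative
scalar curvature on noncompact Riemannian manifolds}, J. Differential Geom. \textbf{27} (1988),
225--239.

\bibitem[BNP14]{BNP} L.~Birbrair, W.~Neumann and A.~Pichon, \emph{The thick-thin decomposition
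and the bilipschitz classification of normal surface singularities}, Acta Math. \textbf{212}
(2014), 199--256.

\bibitem[Bri68]{Bri} E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen},
Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[CLV23]{CLV} G.~Carron, J.~O. Lye and B.~Vertman, \emph{Convergence of the Yamabe flow
on singular spaces with positive Yamabe constant}, Tohoku Math. J. (2) \textbf{75} (2023),
561--615.

\bibitem[EGZ09]{EGZ} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular K\"ahler--Einstein
metrics}, J. Amer. Math. Soc. \textbf{22} (2009), 607--639.

\bibitem[Fin96]{Finn} D.~Finn, \emph{On the negative case of the singular Yamabe problem},
arXiv:dg-ga/9601006.

\bibitem[FiSc80]{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable
minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math.
\textbf{33} (1980), 199--211.

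\bibitem[FrMa24]{FM} M.~Freguglia and A.~Malchiodi, \emph{Yamabe metrics on conical manifolds},
arXiv:2402.05927.

\bibitem[GiTr83]{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations
of second order}, 2nd ed., Springer, 1983.

\bibitem[Gro68]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Har80]{Har} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254}
(1980), 121--176.

\bibitem[JeRo10]{JR} T.~Jeffres and J.~Rowlett, \emph{Conformal deformations of conic metrics to
constant scalar curvature}, Math. Res. Lett. \textbf{17} (2010), 449--465.

\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge
Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[Lab05]{Lab} D.~Labutin, \emph{Thinness for scalar-negative singular Yamabe metrics},
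arXiv:math/0506226.

\bibitem[LePa87]{LP} J.~Lee and T.~Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc.
\textbf{17} (1987), 37--91.

\bibitem[LiTi95]{LT} P.~Li and G.~Tian, \emph{On the heat kernel of the Bergmann metric on
algebraic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 857--877.

\bibitem[LoNi74]{LN} C.~Loewner and L.~Nirenberg, \emph{Partial differential equations invariant
under conformal or projective transformations}, in: Contributions to analysis, Academic Press,
1974, 245--272.

\bibitem[MiSi73]{MS} J.~Michael and L.~Simon, \emph{Sobolev and mean-value inequalities on
generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[Mon14]{Mon} I.~Mondello, \emph{The local Yamabe constant of Einstein stratified
spaces}, arXiv:1411.7996.

\bibitem[PRS05]{PRS} S.~Pigola, M.~Rigoli and A.~Setti, \emph{Maximum principles on Riemannian
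manifolds and applications}, Mem. Amer. Math. Soc. \textbf{174} (2005), no.~822.

\bibitem[SSY75]{SSY} R.~Schoen, L.~Simon and S.-T. Yau, \emph{Curvature estimates for minimal
hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem[Ser88]{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Grad. Texts in
Math. \textbf{117}, Springer, 1988.

\bibitem[Via10]{Via} J.~Viaclovsky, \emph{Monopole metrics and the orbifold Yamabe problem},
Ann. Inst. Fourier \textbf{60} (2010), 2503--2543.

\bibitem[Yau73]{Yau} S.-T. Yau, \emph{Remarks on conformal transformations}, J. Differential
Geom. \textbf{8} (1973), 369--381.

\end{thebibliography}
\end{document}
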